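\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\G{\Gamma}
\newcommand\br[1]{\langle #1\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\title[A Short Construction of Segregated Solutions]
{A Short Construction of Segregated Solutions to Critical Elliptic Systems for $N\geq5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a repulsively coupled system of two critical Schr\"odinger equations in $\R^N$, $N\geq5$, whose radial potentials have local maxima at different radii. Gao, Guo and Zhang showed that, for every large $k$, it has a nonnegative solution with $k$ bubbles in each component, lying on two different circles, and that each component vanishes near the bubbles of the other. We give a short, self-contained proof of these results. The Newtonian potential of the non-Lipschitz coupling term is truncated at a constant level, all unknowns are found by one application of Schauder's theorem, and the maximum principle removes the truncation. The only linear operator to be inverted is the linearization at a single bubble.

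\smallskip
\noindent\textbf{Keywords:} Critical systems; Sublinear coupling; Segregated solutions; Schauder's theorem; Dead cores.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the critical Schr\"odinger system
\begin{equation}\label{eq0}
\begin{cases}
-\Delta u_1=K_1(|y|)u_1^{p}+\beta u_2^{q}u_1^{q-1},& y\in\R^N,\\[1mm]
-\Delta u_2=K_2(|y|)u_2^{p}+\beta u_1^{q}u_2^{q-1},& y\in\R^N,\\[1mm]
u_1,u_2\geq0,\quad u_1,u_2\in C_0(\R^N)\cap D^{1,2}(\R^N),
\end{cases}
\end{equation}
where $N\geq5$ and
\[
p=2^*-1=\frac{N+2}{N-2},\qquad q=\frac{2^*}2=\frac N{N-2},\qquad\text{so that } p=2q-1.
\]
Systems of this kind come from models for the standing waves of two interacting optical beams or condensates. We take $\beta<0$. The two species then repel each other and may be expected to occupy different regions.

For the single equation $-\Delta u=K(|y|)u^p$, Wei and Yan \cite{WY} obtained infinitely many solutions by placing $k$ bubbles on a circle near a local maximum of $K$, with $k$ as the large parameter. Segregated solutions were constructed by Peng and Wang \cite{PW} for subcritical cubic systems, and by Chen, Medina and Pistoia \cite{CMP} for a critical system in $\R^4$.

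When $N\geq5$ we have $q-1<1$. The coupling term is then not Lipschitz, and the usual contraction argument is unavailable. Guo and Zhang \cite{GZ1} dealt with such couplings in the subcritical case by combining a reduction with an exterior minimization problem. Gao, Guo and Zhang \cite{GGZ} developed this method for \eqref{eq0}, and it has since been applied to other critical systems \cite{GZ2,GGZ2,GGZ3}. For a fixed number of bubbles and weak coupling, Ceresa Dussel, Medina and Pistoia \cite{CDMP} use a variational reduction instead. Tavares, Verzini and Yu \cite{TVY} showed that sublinear couplings typically produce dead cores when the competition is strong.

Our purpose is to give a short proof of the results of \cite{GGZ}, under the same assumption.

\smallskip
\noindent\textbf{($\mathbb K$):} The functions $K_1,K_2$ are positive, bounded and measurable. There are positive numbers $r_0\neq\rho_0$, $c_{0,1},c_{0,2},\theta_1,\theta_2$ and an exponent $m\in[2,N-2)$ such that
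\begin{align*}
K_1(r)&=1-c_{0,1}|r-r_0|^m+O(|r-r_0|^{m+\theta_1})&&\text{as } r\to r_0,\\
K_2(\rho)&=1-c_{0,2}|\rho-\rho_0|^m+O(|\rho-\rho_0|^{m+\theta_2})&&\text{as } \rho\to\rho_0.
\end{align*}

\begin{Thm}[\cite{GGZ}]\label{th1}
Let $N\geq5$ and $\beta<0$, and assume $(\mathbb K)$. For every sufficiently large integer $k$, system \eqref{eq0} has a non-radial segregated solution $(u_{1,k},u_{2,k})$, and $\max_{\R^N}u_{i,k}\to+\infty$ as $k\to\infty$ for $i=1,2$.
\end{Thm}

In particular, \eqref{eq0} has infinitely many such solutions. The next two theorems say in what sense they are segregated. Put
\[
\tau=\frac{N-2-m}{N-2},\qquad \mu=k^{1/\tau}.
\]
After the rescaling $u\mapsto\mu^{-\frac{N-2}2}u(\cdot/\mu)$, and with $i'=3-i$, the system reads
\begin{equation}\label{eq1}
-\Delta u_i=K_i\Big(\frac{|y|}\mu\Big)u_i^p+\beta u_{i'}^qu_i^{q-1},\quad 0\leq u_i\in C_0(\R^N)\cap D^{1,2}(\R^N),\quad i=1,2.
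\end{equation}
The standard bubble, which solves $-\Delta U=U^p$, and its rescalings are
\[
U(z)=c_N(1+|z|^2)^{-\frac{N-2}2},\qquad U_{x,\lambda}(y)=\lambda^{\frac{N-2}2}U(\lambda(y-x)),
\]
where $c_N=(N(N-2))^{\frac{N-2}4}$. Let $R$ be the rotation through $2\pi/k$ in the $(y_1,y_2)$-plane, and set
\[
x^j=rR^{j-1}e_1,\quad y^j=\rho R^{j-1}e_1,\quad
W_{r,\lambda}=\sum_{j=1}^kU_{x^j,\lambda},\quad W_{\rho,\nu}=\sum_{j=1}^kU_{y^j,\nu}.
\]
Let $\mathbb H$ consist of the pairs of functions in $C_0(\R^N)$ that are $R$-invariant and even in each of $y_2,\dots,y_N$.

\begin{Thm}[\cite{GGZ}]\label{th2}
Under the assumptions of Theorem \ref{th1}, there are $\bar\theta,\lambda_0,\nu_0>0$ such that, for every sufficiently large $k$, system \eqref{eq1} has a solution
\[
(u_{1,k},u_{2,k})=(W_{r_k,\lambda_k}+\varphi_k,\;W_{\rho_k,\nu_k}+\psi_k),\qquad(\varphi_k,\psi_k)\in\mathbb H,
\]
where $\|\varphi_k\|_\infty+\|\psi_k\|_\infty\to0$ as $k\to\infty$ and
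\[
|r_k-r_0\mu|,\ |\rho_k-\rho_0\mu|\leq\mu^{-\bar\theta},\qquad
|\lambda_k-\lambda_0|,\ |\nu_k-\nu_0|\leq\mu^{-\frac32\bar\theta}.
\]
\end{Thm}

\begin{Thm}[\cite{GGZ}]\label{th3}
Let $0<\vartheta\leq1-\tau$ and $\vartheta<\frac{(N-4)(N-2-\tau)}{(N-2)^2}$. If $k$ is large enough, depending on $\vartheta$, the solution of Theorem \ref{th2} satisfies
\[
u_{1,k}=0\ \text{ in }\bigcup_{j=1}^kB_{\mu^\vartheta}(y^j),\qquad
u_{2,k}=0\ \text{ in }\bigcup_{j=1}^kB_{\mu^\vartheta}(x^j).
\]
\end{Thm}

The proof has three ingredients.

First, the coupling term is never linearized. We look for $u_i=(S_i-h_i)^+$, where $h_i$ is the Newtonian potential of $|\beta|u_{i'}^qu_i^{q-1}$, truncated at the level $\mu^{-m}/k$. The equations for the radii and the scales have size $\mu^{-m}$, so $h_i$ does not affect their leading terms. The maximum principle shows afterwards that neither the truncation nor the positive part is active (Lemma \ref{coupling}). This lemma replaces the exterior minimization problem of \cite{GGZ}, the decay estimates for its solutions and their differences, and the matching with the inner problem. The dead cores play no part in the existence proof.

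Second, $S_i$ is a sum of $k$ rotated copies of one function, the potential generated by a single sector. This function differs from one bubble by a small multiple of that bubble. Hence we only invert the linearization at $U$, which does not depend on $k$, and the Fredholm alternative suffices.

Third, the radii, the scales and the corrections are found together by Schauder's theorem. We therefore neither need nor prove that the corrections are unique or depend continuously on the parameters.

Several ideas are borrowed. The configuration, the choice of $\mu$, the leading terms of the reduced equations and the summation estimates are those of \cite{WY}. Solving for one of $k$ rotated pieces by the linear theory of one bubble is a feature of the gluing scheme of del Pino, Musso, Pacard and Pistoia \cite{DMPP}. Fixed point arguments for a remainder that is controlled pointwise by the bubble were used by Premoselli \cite{Pr}. Truncating and then applying the maximum principle is familiar from the method of sub- and supersolutions, and our treatment of the parameters is the usual derivation of Miranda's theorem from Brouwer's. The barrier argument for dead cores is classical; see \cite{PS,TVY}. Apart from textbook facts, the only result we quote is the nondegeneracy of $U$.

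Section \ref{sec2} fixes the notation and treats the linear problem. The truncated problem is introduced in Section \ref{sec3}, and Section \ref{sec4} contains the estimates for one component. The theorems are proved in Section \ref{sec5}. Two elementary lemmas are placed in the Appendix.

\section{Preliminaries}\label{sec2}

Throughout, $k$ is large. The constants $C,c>0$ and the symbols $O,o$ are uniform with respect to $k$ and to the unknowns introduced below. We write $\br z=1+|z|$, and integrals are over $\R^N$ unless otherwise indicated. Set
\begin{equation}\label{scales}
d=\frac\mu k=\mu^{1-\tau},\qquad \e=\mu^{-m}=d^{2-N},\qquad \delta=k\mu^{2-N}=\e k^{3-N}.
\end{equation}
Up to constants, $d$ is the distance between neighbouring bubbles, $\e$ is their interaction, and $\delta$ is the size of one ring of bubbles seen from the other. We also fix
\[
\bar\theta=\frac12\min\Big\{\frac{1-\tau}5,\tau,\frac{\theta_1}2,\frac{\theta_2}2\Big\},\qquad
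\kappa=d^{-1/5},\qquad \eta=\mu^{-2\bar\theta},\qquad \sigma=\mu^{-\frac32\bar\theta},
\]
so that
\begin{equation}\label{eta}
\max\{\kappa,\ k^{-1},\ \mu^{-\theta_1/2},\ \mu^{-\theta_2/2}\}\leq\eta=o(\sigma).
\end{equation}
Statements involving only one component are written for the first one. For the second, replace $K_1,r_0,c_{0,1},\theta_1,r,\lambda,\lambda_0,x^j$ by $K_2,\rho_0,c_{0,2},\theta_2,\rho,\nu,\nu_0,y^j$.

Let $\G f$ be the Newtonian potential of $f$, so that $-\Delta\G f=f$ and $\G(U^p)=U$. Among the functions on $\R^N$ that are even in each of the last $N-1$ variables, consider the Banach spaces
\[
X=\Big\{\phi\in C(\R^N):\|\phi\|_*=\sup\frac{|\phi|}U<\infty\Big\},\quad
Y=\Big\{f:\|f\|_{**}=\big\|\br\cdot^{N+\frac14}f\big\|_\infty<\infty\Big\}.
\]
By Lemma \ref{newton}, $\G:Y\to X$ is compact. Put
\[
V=pU^{p-1},\qquad Z_0=\frac{N-2}2U+z\cdot\nabla U,\qquad Z_1=\partial_1U.
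\]
The nondegeneracy theorem \cite{Rey,BE} states that the solutions of $-\Delta\phi=V\phi$ in $D^{1,2}(\R^N)$ are exactly the linear combinations of $Z_0,\partial_1U,\dots,\partial_NU$.

\begin{Lem}\label{linear}
There is a bounded linear operator $L:X\to X$, depending only on $N$, such that $T=L\G:Y\to X$ has the following properties.
\begin{enumerate}
\item[(i)] If $\int fZ_0=\int fZ_1=0$, then $\phi=Tf$ satisfies $\phi=\G(V\phi+f)$.
\item[(ii)] $\int U^p|Tf|\leq C\int U|f|$ for all $f\in Y$.
\end{enumerate}
\end{Lem}

\begin{proof}
The operator $A\phi=\G(V\phi)$ is compact on $X$, takes values in $D^{1,2}$, and is symmetric for the scalar product $(\phi,\psi)=\int V\phi\psi$. By nondegeneracy and evenness, $\ker(I-A)=\operatorname{span}\{Z_0,Z_1\}$. Let $P$ be the orthogonal projection onto this kernel. Then $AP=PA=P$.

If $(I-A+P)\phi=0$, applying $P$ gives $P\phi=0$. Hence $\phi\in\ker(I-A)$, and so $\phi=P\phi=0$. By the Fredholm alternative, $L=(I-A+P)^{-1}$ exists and is bounded. For $\phi=Tf$ we obtain
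\begin{equation}\label{Teq}
\phi=\G\big(f+V(I-P)\phi\big),\qquad P\phi=P\G f.
\end{equation}
Since $(\G f,Z_l)=\int fAZ_l=\int fZ_l$, this proves (i).

Let $g\in Y$ and $\psi=Tg$. By \eqref{Teq} and the symmetry of $\G$,
\[
\int\phi\,\big(g+V(I-P)\psi\big)=\int\psi\,\big(f+V(I-P)\phi\big).
\]
As $P$ is symmetric, $\int g\,Tf=\int f\,Tg$. Take $g=U^p\operatorname{sgn}(Tf)$. Then $\|g\|_{**}\leq C$, so $|Tg|\leq CU$, and (ii) follows.
\end{proof}

We next compute the leading terms of the equations for the parameters. Let $b_0=2c_N(2\pi r_0)^{2-N}\sum_{j\geq1}j^{2-N}$. For $s\in\R$ and $\lambda>0$ define
\begin{equation}\label{E0}
E_0=b_0\lambda^{2-N}V-c_{0,1}\lambda^{-m}|s+z_1|^mU^p,\qquad F_l(s,\lambda)=\int E_0Z_l,\quad l=0,1.
\end{equation}

\begin{Lem}\label{reduced}
There are $\lambda_0,\alpha_0,\alpha_1>0$, independent of $k$, such that for $|s|\leq\sigma$ and $|\lambda-\lambda_0|\leq\sigma$,
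\[
F_0(s,\lambda)=\alpha_0(\lambda-\lambda_0)+o(\sigma),\qquad F_1(s,\lambda)=\alpha_1s+o(\sigma).
\]
\end{Lem}

\begin{proof}
Since $2\leq m<N$, the function $M(s)=\int|s+z_1|^mU^{p+1}$ is finite, even and $C^2$, with $M''>0$. We have
\[
U^pZ_0=\frac{\operatorname{div}(zU^{p+1})}{p+1},\quad U^pZ_1=\frac{\partial_1U^{p+1}}{p+1},\quad
\int VZ_0=-\frac{N-2}2\int U^p,\quad\int VZ_1=0.
\]
Put $a=c_{0,1}/(p+1)$ and $b=\frac{N-2}2b_0\int U^p$. Integration by parts gives
\[
F_0=a\lambda^{-m}\big(mM(s)-sM'(s)\big)-b\lambda^{2-N},\qquad F_1=a\lambda^{-m}M'(s).
\]
Define $\lambda_0$ by $amM(0)\lambda_0^{N-2-m}=b$. At $(0,\lambda_0)$ the $C^1$ functions $F_0,F_1$ vanish, $\partial_sF_0=\partial_\lambda F_1=0$, and
\[
\alpha_0:=\partial_\lambda F_0=(N-2-m)b\lambda_0^{1-N}>0,\qquad
\alpha_1:=\partial_sF_1=a\lambda_0^{-m}M''(0)>0.\qedhere
\]
\end{proof}

\section{Truncated Problem}\label{sec3}

The unknowns for one component are the entries of a point $(s,\lambda,\phi,h)$ in the closed convex set $\Lambda\subset\R^2\times X\times X$ defined by
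\[
|s|\leq\sigma,\qquad|\lambda-\lambda_0|\leq\sigma,\qquad\|\phi\|_*\leq\kappa,\qquad0\leq h\leq\e/k,\qquad h\circ R=h.
\]
To such a point we attach the radius $r=r_0\mu+s/\lambda$, the sum $W=W_{r,\lambda}$, and the functions
\begin{equation}\label{ansatz}
w(y)=\lambda^{\frac{N-2}2}(U+\phi)\big(\lambda(y-x^1)\big),\qquad S=\sum_{j=0}^{k-1}w\circ R^j,\qquad u=(S-h)^+.
\end{equation}
Both $S$ and $u$ are $R$-invariant elements of $X$. Since $|\phi|\leq\kappa U$, and $W\leq C$ by Lemma \ref{sums},
\begin{equation}\label{basic}
|S-W|\leq\kappa W,\qquad0\leq u\leq S\leq2W\leq C,\qquad|u-W|\leq\kappa W+\e/k.
\end{equation}

Let $\Lambda_1,\Lambda_2$ be the sets belonging to the two components. A point of $\Lambda_1\times\Lambda_2$ determines $h_i,S_i,u_i$ for $i=1,2$, and also
\[
H_i=|\beta|\,\G\big(u_{i'}^qu_i^{q-1}\big).
\]
For fixed $k$ we have $u_i\leq C_kU$, and so $u_{i'}^qu_i^{q-1}\leq C_k'U^p$. Thus these sources are bounded in $Y$, and $H_i$ is a nonnegative $R$-invariant element of $X$.

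Let $D_1$ and $D_2$ be the unions of the balls of radius $\frac14|r_0-\rho_0|\mu$ centred at the points $x^j$ and $y^j$, respectively. Outside $D_i$, each of the $k$ bubbles of the $i$th component is $O(\mu^{2-N})$. Hence
\begin{equation}\label{far}
D_1\cap D_2=\emptyset,\qquad D_i\subset B_{C\mu}(0),\qquad u_i\leq S_i\leq C\delta\ \text{ outside }D_i.
\end{equation}

\begin{Lem}\label{coupling}
Suppose that a point of $\Lambda_1\times\Lambda_2$ satisfies
\begin{equation}\label{trunc}
S_i=\G\big(K_i(|\cdot|/\mu)u_i^p\big),\qquad h_i=\min\{H_i,\e/k\},\qquad i=1,2.
\end{equation}
Then $(u_1,u_2)$ solves \eqref{eq1}.
\end{Lem}

\begin{proof}
Put $t=\e/(2k)$ and consider the bounded open set $G=\{H_i>t\}$. In $G$ we have $h_i>t$. Outside $D_i$ we have $S_i\leq C\delta<t$, because $\delta\leq\e k^{-2}$. Hence $u_i=0$ in $G\setminus D_i$. In $D_i$ we have $u_i\leq C$ and $u_{i'}\leq C\delta$. Therefore
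\[
-\Delta H_i\leq C\delta^q1_{D_i}\ \text{ in }G,\qquad H_i=t\ \text{ on }\partial G.
\]
The maximum principle and \eqref{far} give
\[
H_i\leq t+C\delta^q\,\G1_{D_i}\leq t+C\delta^q\mu^2\quad\text{in }\R^N.
\]
By \eqref{scales} and $N\geq5$,
\[
\delta^q\mu^2=\delta k^{\frac2{N-2}}=\e k^{3-N+\frac2{N-2}}\leq\e k^{-4/3}=o(t).
\]
Thus $H_i<\e/k$, and so $h_i=H_i$ and $u_i=(S_i-H_i)^+$. Now
\[
S_i-H_i=\G\big(K_i(|\cdot|/\mu)u_i^p+\beta u_{i'}^qu_i^{q-1}\big).
\]
On the open set $\{S_i<H_i\}$ the source vanishes, since $u_i=0$ there. So $S_i-H_i$ is harmonic on this set, and it is zero on the boundary and at infinity. By the maximum principle the set is empty. Hence $u_i=S_i-H_i$, which is the equation in \eqref{eq1}. Lemma \ref{newton} gives $u_i\in C_0\cap D^{1,2}$.
\end{proof}

\section{Reduction}\label{sec4}

We turn to the first equation in \eqref{trunc}. It involves one component only, and $h$ is now an arbitrary function with the properties listed in the definition of $\Lambda$. Let
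\[
\Omega=\{y:|y-x^1|\leq|y-x^j|\text{ for all }j\}.
\]
This is a sector of opening $2\pi/k$, independent of $r$. With $y=x^1+z/\lambda$, write
\[
\tilde u(z)=\lambda^{-\frac{N-2}2}u(y),\qquad\tilde K(z)=K_1(|y|/\mu)1_\Omega(y).
\]
We shall solve $-\Delta w=1_\Omega K_1(|\cdot|/\mu)u^p$. In the variable $z$ this reads $-\Delta\phi-V\phi=f$, where $f=E+Q$ and
\[
E=\tilde K\tilde u^p-(U+\phi)^p,\qquad Q=(U+\phi)^p-U^p-V\phi.
\]
Set $I_l=\int fZ_l$ for $l=0,1$.

\begin{Lem}\label{error}
For every point of $\Lambda$,
\[
\|E\|_{**}\leq Cd^{-1/4},\qquad\int U|E|\leq C\e,\qquad\int EZ_l=\e\big(F_l(s,\lambda)+O(\eta)\big),\quad l=0,1.
\]
\end{Lem}

\begin{proof}
Let $v=\tilde u-U-\phi$. Since $w\geq0$, we have $|u-w|\leq(S-w)+h$, and $0\leq S-w\leq2\sum_{j\geq2}U_{x^j,\lambda}$. By \eqref{sum1}, $|v|\leq C\e$ for $y\in\Omega$. By $(\mathbb K)$ and the boundedness of $K_1$, we also have $|\tilde K-1|\leq C\e\br z^m$ for $y\in\Omega$.

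Fix $c>0$ so that $|z|\leq cd$ implies $y\in\Omega$. On this ball $\e\leq CU$, and hence $\tilde u\leq CU$. As $m<N-2$,
\begin{equation}\label{Ein}
|E|\leq C\e\br z^mU^p+C\e U^{p-1}\leq C\e\br z^{-4}\qquad\text{for }|z|\leq cd.
\end{equation}
Since $m\geq2$, we have $p\tau\leq\frac{(N+2)(N-4)}{(N-2)^2}\leq\frac32$. So \eqref{basic} and \eqref{sum1} give
\begin{equation}\label{Eout}
|E|\leq C\br z^{-N-2+p\tau}\leq C\br z^{-N-\frac12}\qquad\text{for all }z.
\end{equation}
Use \eqref{Ein} for $|z|\leq cd$ and \eqref{Eout} for $|z|>cd$. Recalling that $\e=d^{2-N}$, we get $\|E\|_{**}\leq Cd^{-7/4}+Cd^{-1/4}$ and
\begin{equation}\label{tail}
\int_{|z|\geq\xi}U|E|\leq C\e(1+\xi)^{-2}+C\e d^{-1/2}\qquad\text{for every }\xi\geq0.
\end{equation}
This proves the first two assertions.

Now let $|z|\leq\sqrt d$. Here $w\geq c\sqrt\e>h$, so $u=S-h$. By \eqref{sum2} and \eqref{eta},
\[
v=\lambda^{-\frac{N-2}2}(S-w-h)(y)=b_0\lambda^{2-N}\e\,(1+O(\eta)).
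\]
In particular $|v|\leq C\sqrt\e\,U$. Thus both $\tilde u$ and $U+\phi$ equal $U(1+O(\eta))$, and
\[
\tilde u^p-(U+\phi)^p=b_0\lambda^{2-N}\e V(1+O(\eta)).
\]
Next, $|y|=r+z_1/\lambda+O(|z|^2/\mu)$, so $|y|-r_0\mu=(s+z_1)/\lambda+O(1/k)$. Since $\br z/\mu\leq C\mu^{-1/2}$, assumption $(\mathbb K)$ and \eqref{eta} give
\[
\tilde K-1=-c_{0,1}\e\lambda^{-m}|s+z_1|^m+O(\e\eta\br z^m).
\]
With $E_0$ as in \eqref{E0}, it follows that
\[
E=(\tilde K-1)\tilde u^p+\tilde u^p-(U+\phi)^p=\e E_0+O(\e\eta\br z^{-4})\qquad\text{for }|z|\leq\sqrt d.
\]
Multiply by $Z_l=O(U)$ and integrate. By \eqref{tail} and $|E_0|\leq C\br z^{-4}$, the region $|z|>\sqrt d$ contributes $O(\e d^{-1/2})=O(\e\eta)$ to both $\int EZ_l$ and $\e\int E_0Z_l$. This proves the last assertion.
\end{proof}

\begin{Prop}\label{one}
For every point of $\Lambda$ the following hold.
\begin{enumerate}
\item[(i)] $\|f\|_{**}=o(\kappa)$, and hence $\|Tf\|_*\leq\kappa$.
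\item[(ii)] If $\phi=Tf$, then $I_0=\e\big(\alpha_0(\lambda-\lambda_0)+o(\sigma)\big)$ and $I_1=\e\big(\alpha_1s+o(\sigma)\big)$.
\item[(iii)] If $\phi=Tf$ and $I_0=I_1=0$, then $S=\G\big(K_1(|\cdot|/\mu)u^p\big)$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Since $|\phi|\leq\kappa U\leq U/2$, Taylor's formula gives
\[
|Q|\leq CU^{p-2}\phi^2\leq C\kappa U^{p-1}|\phi|\leq C\kappa^2U^p.
\]
Hence $\|f\|_{**}\leq C(d^{-1/4}+\kappa^2)=o(\kappa)$.

(ii) By the same inequality, Lemma \ref{linear}(ii) and Lemma \ref{error},
\[
\int U|Q|\leq C\kappa\int U^p|\phi|\leq C\kappa\Big(\e+\int U|Q|\Big).
\]
These integrals are finite, so $\int U|Q|\leq C\kappa\e$. Thus $I_l=\e(F_l+O(\eta))$, and we conclude by Lemma \ref{reduced} and \eqref{eta}.

(iii) By Lemma \ref{linear}(i), $U+\phi=\G(U^p+V\phi+f)=\G(\tilde K\tilde u^p)$. In the variable $y$ this is $w=\G(1_\Omega K_1(|\cdot|/\mu)u^p)$. The function $u$ is $R$-invariant, and the $k$ rotations of $\Omega$ partition $\R^N$ up to a null set. Summing over the rotations gives the claim.
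\end{proof}

\section{Proof of Main Theorems}\label{sec5}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
Fix a large $k$, and let $\Pi:\R\to[-\sigma,\sigma]$ be the nearest point projection. Define $\Phi$ on $\Lambda_1\times\Lambda_2$ by sending the unknowns $(s,\lambda,\phi,h)$ of the $i$th component to
\[
\Big(\Pi(s-I_1),\ \ \lambda_0+\Pi(\lambda-\lambda_0-I_0),\ \ Tf,\ \ \min\{H_i,\e/k\}\Big),
\]
where $f,I_0,I_1,\lambda_0$ are those of that component. By Proposition \ref{one}(i), $\Phi$ maps $\Lambda_1\times\Lambda_2$ into itself.

The functions $f$ and $u_{i'}^qu_i^{q-1}$ stay in a bounded subset of $Y$. When the unknowns converge, the $u_i$ converge pointwise and boundedly, so these functions converge as distributions. For the term $\tilde K\tilde u^p$ this is seen by returning to the variable $y$, in which $1_\Omega K_1(|\cdot|/\mu)$ is fixed. By Lemma \ref{newton}, $\G f$ and $H_i$ depend continuously on the unknowns and range over relatively compact subsets of $X$. Moreover $Tf=L\G f$, $I_l=\int VZ_l\,\G f$, and $H\mapsto\min\{H,\e/k\}$ is Lipschitz on $X$. Thus $\Phi$ is a continuous self-map of a nonempty closed convex subset of a Banach space, with relatively compact range. By Schauder's theorem \cite[Corollary 11.2]{GT}, it has a fixed point.

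At the fixed point, $\phi=Tf$ for each component, so Proposition \ref{one}(ii) applies. If $I_1>0$, then $s=\Pi(s-I_1)$ forces $s=-\sigma$, and then $I_1=\e(-\alpha_1\sigma+o(\sigma))<0$, a contradiction. Likewise $I_1<0$ forces $s=\sigma$ and then $I_1>0$. Hence $I_1=0$. The same argument with $\lambda-\lambda_0$ in place of $s$ gives $I_0=0$.

By Proposition \ref{one}(iii), the fixed point satisfies \eqref{trunc}. By Lemma \ref{coupling}, $(u_1,u_2)$ solves \eqref{eq1}. For each component, $u-W$ is an $R$-invariant element of $X$, and $\|u-W\|_\infty\leq C\kappa+\e/k\to0$ by \eqref{basic}. Finally, $|\lambda-\lambda_0|\leq\sigma=\mu^{-\frac32\bar\theta}$ and $|r-r_0\mu|\leq C\sigma\leq\mu^{-\bar\theta}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
Let $(u_1,u_2)$ be the solution just constructed. The pair $\mu^{\frac{N-2}2}u_i(\mu\,\cdot)$, $i=1,2$, solves \eqref{eq0}. By \eqref{basic}, $u_1(x^1)\geq c$ and $u_2(y^1)\geq c$, so both maxima are at least $c\mu^{\frac{N-2}2}\to\infty$. Let $\bar x\in\Omega$ be obtained by rotating $x^1$ through $\pi/k$. Then $|\bar x|=|x^1|$ and $|\bar x-x^1|\geq cd$, so \eqref{basic} and \eqref{sum1} give $u_1(\bar x)\leq C\e<u_1(x^1)$. Thus $u_1$ is not radial, and the same holds for $u_2$. By Theorem \ref{th2}, the two components concentrate on the distinct circles of radii $r_0$ and $\rho_0$.
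\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
It suffices to treat $u_2$. Put $\varrho=\mu^\vartheta\leq d$, take $y_0\in B_\varrho(x^j)$, and let $B=B_\varrho(y_0)$. Since $d=o(\mu)$, we have $\overline B\subset D_1$. Since $\delta=o(\e)$ and $\e\leq\varrho^{2-N}$, \eqref{basic} and \eqref{far} give
\[
u_1\geq\tfrac12U_{x^j,\lambda}-\e/k\geq c\varrho^{2-N},\qquad u_2\leq C_1\delta=o(\varrho^{2-N})\qquad\text{in }\overline B.
\]
Therefore, for some $c_1>0$ independent of $k$,
\[
\Delta u_2=\big(|\beta|u_1^q-K_2(|y|/\mu)u_2^q\big)u_2^{q-1}\geq c_1\varrho^{-N}u_2^{q-1}\qquad\text{in }B.
\]
Let $\gamma=\frac2{2-q}>2$ and $g(y)=C_1\delta\,(|y-y_0|/\varrho)^\gamma$. Then $g\geq u_2$ on $\partial B$, and
\[
\Delta g=\gamma(\gamma+N-2)(C_1\delta)^{2-q}\varrho^{-2}g^{q-1}.
\]
The upper bound on $\vartheta$ gives
\[
\delta^{2-q}\varrho^{N-2}=\mu^{\vartheta(N-2)-\frac{(N-4)(N-2-\tau)}{N-2}}\to0.
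\]
So $\Delta g\leq c_1\varrho^{-N}g^{q-1}$ for large $k$. Thus $u_2-g$ is subharmonic in $B\cap\{u_2>g\}$ and vanishes on the boundary of this set, which must then be empty. In particular $u_2(y_0)\leq g(y_0)=0$.
\end{proof}

\appendix
\section{Basic Estimates}

\begin{Lem}\label{newton}
The operator $\G:Y\to X$ is compact and takes values in $D^{1,2}(\R^N)$. If $(f_n)$ is bounded in $Y$ and $f_n\to f$ as distributions, then $\G f_n\to\G f$ in $X$.
\end{Lem}

\begin{proof}
For $a>0$, Newton's theorem on radial potentials gives
\[
\G(\br\cdot^{-N-a})(z)=C\int\max\{|z|,|\zeta|\}^{2-N}\br\zeta^{-N-a}\,d\zeta\leq C_aU(z).
\]
So $\G:Y\to X$ is bounded. Since $Y\subset L^{\frac{2N}{N+2}}$, its values lie in $D^{1,2}$.

For the convergence we may assume $f=0$, so that $f_n\to0$ weakly-$*$ in $L^\infty$. Let $\xi>1$. The bound above with $a=\frac18$ gives $\|\G(f_n1_{\{|\zeta|\geq\xi\}})\|_*\leq C\xi^{-1/8}$. The functions $|z-\cdot|^{2-N}/U(z)$, $z\in\R^N$, form a relatively compact subset of $L^1(B_\xi(0))$, because they depend continuously on $z$ and tend to a constant as $|z|\to\infty$. Bounded weakly-$*$ convergent sequences converge uniformly on such a set, so $\|\G(f_n1_{\{|\zeta|<\xi\}})\|_*\to0$. Letting $\xi\to\infty$, we get $\G f_n\to0$ in $X$. Compactness follows, since every bounded sequence in $Y$ has a weakly-$*$ convergent subsequence.
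\end{proof}

The last lemma is essentially contained in \cite{WY}. We include its proof.

\begin{Lem}\label{sums}
Let $r=r_0\mu+O(1)$, and let $\lambda$ lie in a compact subset of $(0,\infty)$. For $y$ in the sector $\Omega$ of points whose nearest centre is $x^1$,
\begin{equation}\label{sum1}
W_{r,\lambda}(y)\leq C\br{y-x^1}^{2-N+\tau},\qquad\sum_{j=2}^kU_{x^j,\lambda}(y)\leq C\e.
\end{equation}
In particular, $W_{r,\lambda}\leq C$ in $\R^N$. If $\lambda|y-x^1|\leq\sqrt d$, then
\begin{equation}\label{sum2}
\lambda^{-\frac{N-2}2}\sum_{j=2}^kU_{x^j,\lambda}(y)=b_0\lambda^{2-N}\e\,\big(1+O(k^{-1}+d^{-1/2})\big).
\end{equation}
\end{Lem}

\begin{proof}
For $1\leq n\leq k/2$, the centres lying $n$ steps from $x^1$ are at distance
\[
2r\sin\frac{\pi n}k=2\pi r_0dn\,\big(1+O(n^2k^{-2}+\mu^{-1})\big)
\]
from it, and this distance is at least $cdn$. Using $d^\tau=k^{1-\tau}$ and $N\geq5$, we get
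\begin{gather*}
\sum_{j=2}^k|x^j-x^1|^{-\tau}\leq Cd^{-\tau}k^{1-\tau}=C,\\
c_N\sum_{j=2}^k|x^j-x^1|^{2-N}=b_0\e\,(1+O(k^{-1})).
\end{gather*}
For $y\in\Omega$ we have $|y-x^j|\geq\max\{|y-x^1|,\frac12|x^j-x^1|\}$. Hence, for $j\geq2$,
\[
U_{x^j,\lambda}(y)\leq C\br{y-x^1}^{2-N+t}|x^j-x^1|^{-t},\qquad0\leq t\leq N-2.
\]
The choices $t=\tau$ and $t=N-2$ give \eqref{sum1}. If $\lambda|y-x^1|\leq\sqrt d$ and $j\geq2$, then
\[
U_{x^j,\lambda}(y)=c_N\lambda^{-\frac{N-2}2}|x^j-x^1|^{2-N}\big(1+O(d^{-1/2})\big),
\]
and summing over $j$ gives \eqref{sum2}.
\end{proof}

\end{document}
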